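\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bbk}{\Bbbk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Components of commuting varieties]{Irreducible components of commuting\\ varieties associated with involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\bbk$ of characteristic zero. An involution of a reductive Lie algebra $\g$ splits it into eigenspaces, $\g=\g_0\oplus\g_1$, and a connected group $G_0$ with Lie algebra $\g_0$ acts on $\g_1$. The equation $[x,y]=0$ defines the {\it commuting scheme} $\fX(\g_1)\subset\g_1\times\g_1$. The underlying variety is the {\it commuting variety} $\fC(\g_1)$.

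The ordinary commuting variety of a reductive Lie algebra is irreducible \cite{r}, and a recent preprint \cite{sey} proves that the corresponding scheme is normal and Cohen--Macaulay. For symmetric pairs the following is known.
\begin{itemize}
\item If $\gt c\subset\g_1$ is a Cartan subspace, then $\fC_0=\overline{G_0(\gt c\times\gt c)}$ is an irreducible component of maximal dimension \cite{p1}.
\item Whether $\fC(\g_1)=\fC_0$ has been decided in all cases by Panyushev, Sabourin--Yu, Yakimova and Bulois \cite{p1,p2,sy,y,py,bu}. The reducible classical cases form three series:
\begin{align*}
\text{(A)}\quad&(\gt{gl}_{n+m},\gt{gl}_n\oplus\gt{gl}_m),&& n<m;\\
\text{(C)}\quad&(\gt{sp}_{2n+2m},\gt{sp}_{2n}\oplus\gt{sp}_{2m}),&& n<m\ \text{ or }\ n=m\ge3;\\
\text{(D)}\quad&(\gt{so}_{2n},\gt{gl}_n),&& n\ne1,2,4.
\end{align*}
\item The components are known in rank one \cite{p2}, and the case $(n,m)=(2,4)$ of (A) is worked out in \cite{bu}. In series (A) there are at least $2\min(2n,m)-2n+1$ components \cite{py}.
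\item Bulois \cite[Conjecture $(\mathcal S)$]{bu} conjectured that every component is induced from a nilpotent component with a dense orbit. This would make $\fX(\g_1)$ generically reduced.
\end{itemize}

In Sections 1--3 we treat series (A) for all $n$ and $m$. Put $d=m-n$. We show that each component is determined by a Young diagram $\lambda$, with at most $d$ rows and at most $n$ boxes, together with a sign on each column. The component has dimension $2nm+n-|\lambda|$. Every diagram occurs with constant signs, and those components are described explicitly. Changes of sign are rare enough that we can find the growth of the number $c(n,m)$ of components:
$$
c(n,n+d)=\frac{2n^d}{(d!)^2}+O(n^{d-1})\ \text{ for fixed }d\ge 1,\qquad
\log c(n,m)\sim\pi\sqrt{2n/3}\ \text{ for }m\ge2n.
$$

In Section 4 we disprove the conjecture of Bulois. In series (A) the scheme $\fX(\g_1)$ has a generically non-reduced component if and only if $d\ge2$ and $n\ge\min(d+1,5)$. For fixed $d\ge2$ the proportion of such components tends to $1$. In Section 5 we show that series (D), and series (C) with $m-n\ge\sqrt n$, have $\exp(\Theta(\sqrt n))$ components. Non-reduced components occur in both.

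The classification is not complete. In series (A) we have an exact list for $d\le2$, and for each fixed $d$ an exact list apart from $O(n^{d-1})$ diagrams. We do not decide in general which of the remaining non-constant sign sequences occur. In series (C) and (D) we construct components but do not classify them.

\section{Commuting scheme}

A commuting pair $(x,y)$ is {\it nilpotent} if $x$ and $y$ are. A component of $\fC(\g_1)$ is {\it nilpotent} if it consists of nilpotent pairs, and {\it reduced} if $\fX(\g_1)$ is reduced at its generic point. The group $\GL_2$ acts on $\g_1\times\g_1=\g_1\otimes\bbk^2$, commutes with $G_0$, and preserves each component. The two lemmas of this section are essentially known, cf.\ \cite{p1,bu}.

\begin{lm}\label{basic}
Each component of $\fC(\g_1)$ has dimension at least $\dim\g_1$. The nilpotent pairs form a closed subset of dimension at most $\dim\g_1$. A nilpotent component is reduced if and only if it contains a dense $G_0$-orbit.
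\end{lm}
\begin{proof}
The variety $\fC(\g_1)$ is the union of the conormal bundles $G_0(\{x\}\times(\g_1)_x)$. Each is irreducible of dimension $\dim\g_1$, and there are finitely many nilpotent orbits \cite{kr}. This gives the first two claims. The image of the differential of the commutator map at a pair $z$ is the orthogonal complement of the stabiliser $(\g_0)_z$. Hence $\dim T_z\fX(\g_1)=2\dim\g_1-\dim G_0z$, which gives the third.
\end{proof}

From now on $(\g,\g_0)$ is of type (A), (C) or (D), with any $0\le n\le m$. The defining representation is $V=V_a\oplus V_b$, and $\g_1$ consists of the elements of $\g$ that interchange the summands. In (C) the summands are orthogonal symplectic subspaces, and in (D) they are Lagrangian. We take $\dim V_a\le\dim V_b$, and $G_0$ equal to $\GL_n\times\GL_m$, $\Sp_{2n}\times\Sp_{2m}$ or $\GL_n$.

Let $h\in\g_1$ be semisimple. Its centraliser $\gt l$ is the sum of a pair $(\g',\g_0')$ of the same type, acting on $\Ker h$, and of several pairs $(\gt{gl}_k\oplus\gt{gl}_k,\gt{gl}_k)$ in case (A), or $(\gt{gl}_{2k},\gt{sp}_{2k})$ in cases (C) and (D); see \cite[Sect.~1]{py}. Choose $h$ with $r$ such summands, all with $k=1$. Then $\gt l_1=\gt z\oplus\g_1'$, where $\gt z$ is central in $\gt l$ and $\dim\gt z=r$. The parameters of $\g'$ are $(n-r,m-r)$ in (A) and (C), and $n-2r$ in (D). For a component $Z$ of $\fC(\g_1')$ set
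$$
\Ind Z=\overline{G_0\bigl((\gt z\times\gt z)+Z\bigr)}.
$$

\begin{lm}\label{ind}
The map $(r,Z)\mapsto\Ind Z$, where $r\ge0$ and $Z$ is a nilpotent component of $\fC(\g_1')$, is a bijection onto the set of components of $\fC(\g_1)$. We have $\dim\Ind Z=\dim\g_1+r$, and $\Ind Z$ is reduced if and only if $Z$ is.
\end{lm}
\begin{proof}
Let $\gt l_1^\circ$ be the open set of $x\in\gt l_1$ such that $\ad x$ is invertible on $\gt l^\perp$. The action map $G_0\times\gt l_1^\circ\to\g_1$ is smooth. For $x\in\gt l_1^\circ$, the equation $[x,y]=0$ forces the $\gt l^\perp$-component of $y$ to vanish, also scheme-theoretically. So base change along the first projection gives a smooth morphism
$$
G_0\times\fX(\gt l_1)^\circ\longrightarrow\fX(\g_1).
$$
Here $\fX(\gt l_1)^\circ$ is the part of $\fX(\gt l_1)=\gt z\times\gt z\times\fX(\g_1')$ where $x\in\gt l_1^\circ$, and it meets every component. Hence $\Ind Z$ is a component for every component $Z$, and it is reduced exactly when $Z$ is. The relative dimension is $\dim G_0+\dim\gt l_1-\dim\g_1$, which gives the dimension formula for nilpotent $Z$. In that case $r$ and $Z$ are recovered by restricting generic pairs $(x,y)\in\Ind Z$ to the generalised kernel of $x$.

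Let $Y$ be a component that is not nilpotent. Since it is $\GL_2$-stable, it contains a pair $(x,y)$ that lies on no other component and has semisimple part $x_s\ne0$. This pair lies in the centraliser of $x_s$. The commuting varieties of $(\gt{gl}_k\oplus\gt{gl}_k,\gt{gl}_k)$ and $(\gt{gl}_{2k},\gt{sp}_{2k})$ are irreducible \cite{r,p2}. Therefore $(x,y)\in\Ind Z$ for some $r>0$ and some component $Z$, and so $Y=\Ind Z$. Since $\Ind$ is transitive, induction on $n$ completes the proof.
\end{proof}

\section{Nilpotent components and their reduction}

In Sections 2--4 the pair is of type (A). We write $\fC(n,m)$ for $\fC(\g_1)$ and put $d=m-n$.

A {\it module} is an ordered pair of vector spaces $M=(A,B)$ with commuting operators $x,y$ on $A\oplus B$ that interchange $A$ and $B$. The points of $\fC(n,m)$ are the module structures on $(\bbk^n,\bbk^m)$. Define
\begin{align*}
\alpha&:A\oplus A\to B,& \delta&:B\oplus B\to A,&&\text{both by }(u,v)\mapsto xu+yv,\\
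\beta&:B\to A\oplus A,& \gamma&:A\to B\oplus B,&&\text{both by }u\mapsto(yu,-xu).
\end{align*}
For an endomorphism of $A\oplus A$ or $B\oplus B$, let $\Tr$ be the sum of its two diagonal blocks. The pair $(\alpha,\beta)$ determines $(x,y)$, and $[x,y]=0$ is equivalent to
\begin{equation}\label{rel}
\alpha\beta=0,\qquad \Tr(\beta\alpha)=0.
\end{equation}
The same holds for $(\delta,\gamma)$. The ranks of $\alpha$ and $\beta$ are the invariants used in \cite{y,py}. Set $t(M)=\dim B-\rk\alpha$ and $s(M)=\dim\Ker\beta$. Passing to the dual module $M^*=(A^*,B^*)$ permutes the components and interchanges $t$ and $s$. From $\alpha\beta=0$ we get $t+s\ge2d$.

The next lemma adapts the dimension count used for $n=m$ in \cite[Sect.~3]{py}. We make the count inside a component of the variety $\{\alpha\beta=0\}$.

\begin{lm}\label{krull}
Let $n>0$. Each component of $R=\{M\in\fC(n,m)\mid\rk\alpha\le n,\ \rk\beta\le n\}$ has dimension greater than $2nm$. Consequently, at a generic point of a nilpotent component of $\fC(n,m)$, exactly one of $t$ and $s$ is less than $d$.
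\end{lm}
\begin{proof}
Let $W$ be the set of $(\alpha,\beta)$ such that $\alpha\beta=0$ and both ranks are at most $n$. These conditions say that $\Ima\beta\subset U\subset\Ker\alpha$ for some $n$-dimensional $U\subset A\oplus A$. The triples $(U,\alpha,\beta)$ form a vector bundle of rank $2nm$ over a Grassmannian, and generically $U=\Ima\beta$. So $W$ is irreducible of dimension $2nm+n^2$.

On $W$ the $n\times n$ matrix $\Tr(\beta\alpha)$ has trace $\tr(\alpha\beta)=0$. Hence $R$ is cut out of $W$ by $n^2-1$ equations, which proves the first claim. By Lemma~\ref{basic}, no nilpotent component of $\fC(n,m)$ lies in $R=\{t\ge d,\ s\ge d\}$. The second claim now follows from $t+s\ge2d$.
\end{proof}

\begin{cor}
The component $\fC_0$ consists exactly of the commuting pairs with $\rk\alpha\le n$ and $\rk\beta\le n$.
\end{cor}
\begin{proof}
The inclusion $\fC_0\subset R$ is \cite[Example 1]{y} and its dual. Let $n>0$. At a generic point of any component of $R$, the operator $x$ is not nilpotent, by Lemma~\ref{krull} and $\GL_2$-invariance. The Fitting summand on which $x$ is invertible has dimension $(r,r)$ with $r>0$, and contributes $r$ to both ranks. By induction on $n$, the other summand lies in its own component $\fC_0$. As in the proof of Lemma~\ref{ind}, the whole pair then lies in $\fC_0$.
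\end{proof}

Let $S^j$ be the space of forms of degree $j$ in variables $X,Y$, with $S^j=0$ for $j<0$. Let $P_j=(S^{j-1},S^j)$ be the module in which $x,y$ multiply the first space by $X,Y$ and kill the second. In particular $P_0=(0,\bbk)$.

For a module $N=(A,B)$ with $\gamma$ injective, put
$$
\rho N=\bigl(B,\ (B\oplus B)/\gamma(A)\bigr).
$$
The map $\alpha$ of $\rho N$ is the projection, and its map $\beta$ is induced by $\gamma\delta$. The relations \eqref{rel} hold, and $\rho P_j\cong P_{j+1}$. Modules with injective $\gamma$ are closed under extensions, and the functor $\rho$ preserves surjections and short exact sequences of such modules.

This is a reflection functor for the preprojective algebra of the Kronecker quiver; see \cite{bk}. The following lemma combines it with the fibrations of Lusztig \cite[Sect.~12]{lu} and Kashiwara--Saito \cite{ks}. We apply them to all modules, and not only to nilpotent ones.

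\begin{lm}\label{step}
Let $0\le k<d$ and $n'=n-(d-k)$. There is an injective map $Z\mapsto Z'$ from the nilpotent components of $\fC(n,m)$ with generic $t=k$ to the nilpotent components of $\fC(n',n)$ on which $\gamma$ is generically injective. It is bijective if $k=0$. A generic $M\in Z$ fits into an exact sequence
$$
0\to\rho M'\to M\to P_0^{\,k}\to0
$$
with $M'$ generic in $Z'$. If $Z$ has a dense orbit, then so does $Z'$.
\end{lm}
\begin{proof}
Let $A=\bbk^n$. Let $\Omega$ be the variety of pairs $(U,\psi)$, where $U\subset A\oplus A$ has dimension $n'$ and $\psi$ is an endomorphism of $A\oplus A$ with
$$
\Ima\psi\subset U\subset\Ker\psi,\qquad\Tr\psi=0.
$$
Consider the maps
$$
\{M\in\fC(n,m)\mid t=k\}\xrightarrow{\ f\ }\Omega\xleftarrow{\ f'\ }\{M'\in\fC(n',n)\mid\gamma\text{ is injective}\},
$$
given by $f(M)=(\Ker\alpha,\beta\alpha)$ and $f'(M')=(\Ima\gamma,\gamma\delta)$. The map $f'$ is a principal $\GL_{n'}$-bundle. A point of $f^{-1}(U,\psi)$ is an embedding of $(A\oplus A)/U$ into $\bbk^m$, together with a map $\beta:\bbk^m\to U$ extending the one induced by $\psi$. So $f$ is also smooth and surjective with irreducible fibres.

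The components of the three varieties therefore correspond bijectively. The correspondence preserves nilpotency, since $x^2|_A$ and $y^2|_A$ are blocks of $\psi$ up to sign. The right-hand variety is open in $\fC(n',n)$, and the left-hand one is open in $\fC(n,m)$ if $k=0$. This defines $Z\mapsto Z'$ and proves the first two claims.

If $f(M)=f'(M')$, then $\rho M'$ is isomorphic to the submodule $(A,\Ima\alpha)$ of $M$. This gives the exact sequence. Finally, a dense orbit in $Z$ maps onto a dense $\GL(A)$-orbit in a component of $\Omega$, and the preimage of this orbit under $f'$ is a single orbit.
\end{proof}

Let $Z$ be a nilpotent component with $n>0$. By Lemma~\ref{krull} there are two cases. If generically $t<d$, we pass to $Z'$ and record the sign $+$. If generically $s<d$, we pass to $((Z^*)')^*$ and record the sign $-$. Repeating this, we obtain signs $\eps_1,\dots,\eps_L$ and nilpotent components
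$$
Z=Z_0,\ Z_1,\ \dots,\ Z_L,\qquad Z_i\subset\fC(n_i,n_i+d_i),
$$
where $d=d_0\ge d_1\ge\dots\ge d_L\ge1$, $n_i=n_{i-1}-d_i$ and $n_L=0$.

Let $\lambda$ be the partition of $n$ whose columns have lengths $d_1,\dots,d_L$. We call $(\lambda,\eps)$ the {\it label} of $Z$. Put $k_i=d_i-d_{i+1}$, with $d_{L+1}=0$. We pad $\lambda$ with zeros to $d$ entries, so that $k_i$ is the number of entries equal to $i$. The step from $Z_i$ to $Z_{i+1}$ uses $k=k_i$. Since $Z_L$ is a point and each step is injective, {\it the label determines $Z$}.

Below, $M_i\in Z_i$ are generic modules related as in Lemma~\ref{step}. Note that
\begin{equation}\label{onto}
\text{if $\eps_i=-$, then $\delta$ is surjective for $M_i$,}
\end{equation}
because $\gamma$ is injective for $M_i^*$.

\begin{lm}\label{signs}
Suppose that $\eps_i\ne\eps_{i+1}$.
\begin{itemize}
\item[\sf (i)] If $j$ is the smallest part of $\lambda$ greater than $i$, then $(j-i)k_j\le2k_i$. In particular, $i$ is a part of $\lambda$.
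\item[\sf (ii)] If $j\le L$ is maximal with $\eps_{i+1}=\dots=\eps_j$, then $d_i\ge\frac32d_j$.
\end{itemize}
\end{lm}
\begin{proof}
By duality we may assume that $\eps_i=-$. Take any $j>i$ with $\eps_{i+1}=\dots=\eps_j=+$, and put $e=t(M_j)$. If $j=L$ or $\eps_{j+1}=-$, then $e\ge d_j$. Otherwise $e=k_j$. In all cases $e\ge k_j$.

The module $M_j$ has the quotient $P_0^{\,e}$. Suppose that $M_{l+1}$, where $i\le l<j$, has a quotient $Q$ filtered by modules $P_h$. Then $\rho Q$ is a quotient of the submodule $\rho M_{l+1}$ of $M_l$. So $M_l$ has a quotient which contains $\rho Q$ with factor $P_0^{\,k_l}$. Descending in this way, we find a quotient $Q$ of $M_i$ which contains $P_{j-i}^{\,e}$, and whose remaining factors are $P_{l-i}^{\,k_l}$ for $i\le l<j$.

By \eqref{onto}, $\delta$ is surjective for $Q$. It vanishes on the submodule $P_{j-i}^{\,e}$. Comparing dimensions gives
$$
(j-i)e+\sum_{l=i}^{j-1}(l-i)k_l\le2\sum_{l=i}^{j-1}(l-i+1)k_l,
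$$
that is,
\begin{equation}\label{ineq}
(j-i)e\le\sum_{l=i}^{j-1}(l-i+2)k_l.
\end{equation}

For $j$ as in (ii), this yields $(j-i)d_j\le(j-i+1)(d_i-d_j)$, and (ii) follows. We prove (i) by descending induction on $i$. For $j$ as in (i), no index strictly between $i$ and $j$ is a part of $\lambda$. By the inductive hypothesis $\eps_{i+1}=\dots=\eps_j$, and \eqref{ineq} gives $(j-i)k_j\le2k_i$.
\end{proof}

\section{Components of $\fC(\g_1)$ in case of $(\gt{gl}_{n+m},\gt{gl}_n\oplus\gt{gl}_m)$}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$, and let $\theta=(\theta_{ij})$ be a matrix with $\theta_{ij}\in S^{\lambda_i-\lambda_j-2}$. Define a module $M(\lambda,\theta)$ by
$$
A=\bigoplus_iS^{\lambda_i-1},\quad B=\bigoplus_iS^{\lambda_i},\qquad
(x,y)|_A=(X,Y),\quad(x,y)|_B=(X\theta,Y\theta).
$$
Let $Z_\lambda^+\subset\fC(|\lambda|,|\lambda|+d)$ be the closure of the set of modules isomorphic to some $M(\lambda,\theta)$, and let $Z^-_\lambda$ be its dual. These conormal varieties are familiar as components of Lusztig's variety of nilpotent modules, cf.\ \cite{lu,bkt}. We need the fact that they remain components when non-nilpotent modules are allowed.

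\begin{lm}\label{const}
The variety $Z_\lambda^\pm$ is a nilpotent component with label $(\lambda,(\pm,\dots,\pm))$.
\end{lm}
\begin{proof}
Put $n=|\lambda|$ and $m=n+d$. Let $F\subset\fC(n,m)$ be the open set where every non-trivial linear combination of $x$ and $y$ is injective on $A$. All modules in $F$ are nilpotent. Otherwise there would be a summand of dimension $(r,r)$ with $r>0$, and a pencil of square matrices always has a singular member.

By Kronecker's theorem \cite[Ch.~XII]{ga}, the pencils $A\to B$ occurring in $F$ are the direct sums of $d$ pencils $P_j$. Let $O$ be the orbit of $\bigoplus P_{\lambda_i}$. The equations \eqref{rel} say that $\beta$ is conormal to the orbit of $\alpha$. So the modules with $\alpha\in O$ form an irreducible subset of $F$ of dimension $2nm$. By Lemma~\ref{basic}, its closure is a component.

Morphisms of pencils $P_i\to P_j$ are multiplications by elements of $S^{j-i}$, and $\dim G_0-2nm=d^2$. Hence
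$$
\operatorname{codim}O=\sum_{i,j}\dim S^{\lambda_i-\lambda_j}-d^2=\sum_{i,j}\dim S^{\lambda_i-\lambda_j-2}.
$$
So the matrices $\theta$ fill the conormal space, and the component is $Z_\lambda^+$.

If $\lambda\ne0$, then $t(M(\lambda,\theta))$ is the number of zero entries of $\lambda$, which is less than $d$. Moreover $\Ker\alpha=\{(Yu,-Xu)\mid u\in\bigoplus S^{\lambda_i-2}\}$. Thus the first sign is $+$, and the pencil of $M'$ is $\bigoplus_{\lambda_i>0}P_{\lambda_i-1}$. The label follows by induction, and that of $Z_\lambda^-$ by duality.
\end{proof}

We give $\Ind Z$ the label of $Z$. Lemmas \ref{ind}--\ref{const} then yield the following description.

\begin{thm}\label{main}
Each irreducible component of $\fC(n,m)$ is determined by its label $(\lambda,\eps)$. Here $\lambda$ is a partition with at most $m-n$ parts and $|\lambda|\le n$, and $\eps\in\{+,-\}^{\lambda_1}$.
\begin{itemize}
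\item[\sf (i)] The component with label $(\lambda,\eps)$ has dimension $2nm+n-|\lambda|$.
\item[\sf (ii)] Every such $\lambda$ occurs with constant signs. The corresponding components are $\Ind Z_\lambda^\pm$, and $\lambda=0$ gives $\fC_0$.
\item[\sf (iii)] If $\eps_i\ne\eps_{i+1}$, then $i$ is a part of $\lambda$, and the next larger part $j$ satisfies $(j-i)k_j\le2k_i$. So if $\lambda\ne0$ has no such pair of parts $0<i<j$, it labels exactly two components.
\item[\sf (iv)] If $\lambda$ has $q\ge1$ non-zero parts, then $\eps$ changes sign at most $\log_{3/2}q$ times. \qed
\end{itemize}
\end{thm}

Let $p(n,d)$ be the number of partitions $\lambda$ with at most $d$ parts and $0\le|\lambda|\le n$.

\begin{thm}\label{count}
For $n,d\ge1$, the number of components of $\fC(n,n+d)$ satisfies
$$
2p(n,d)-1\ \le\ c(n,n+d)\ \le\ 2p(n,d)\cdot(2n)^{\frac12\log_{3/2}\min(n,d)}.
$$
For fixed $d$ we have $c(n,n+d)=2n^d/(d!)^2+O(n^{d-1})$. If $n\to\infty$ and $d\ge\sqrt n\log n$, then $\log c(n,n+d)\sim\pi\sqrt{2n/3}$.
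\end{thm}
\begin{proof}
The lower bound is Theorem~\ref{main}(ii). A partition $\lambda\ne0$ with $|\lambda|\le n$ has $v\le\sqrt{2n}$ distinct non-zero parts. A sign sequence is determined by its first sign and its set of changes. This set has at most $w=\lfloor\log_{3/2}\min(n,d)\rfloor$ elements, chosen among $v-1$ positions. So there are at most $2v^w$ sequences, which is the upper bound.

Now fix $d$. Counting lattice points in a simplex gives $p(n,d)=n^d/(d!)^2+O(n^{d-1})$. If $\lambda$ admits a change of sign, then two of its parts differ by at most $2d$. There are $O(n^{d-1})$ such partitions, and each has at most $2^d$ labels. This proves the second claim.

Almost all partitions of $n$ have at most $\sqrt n\log n$ parts \cite{el}. So the last claim follows from the two bounds and the Hardy--Ramanujan formula.
\end{proof}

\begin{ex}
For $d=0$ only $\lambda=0$ occurs, and we recover the irreducibility of $\fC(n,n)$ from \cite{py}. For $d=1$ no sign can change. Hence $\fC(n,n+1)$ has exactly $2n+1$ components: $\fC_0$, and two of each codimension $1,\dots,n$.
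\end{ex}

\begin{ex}\label{two}
Let $d=2$. A change of sign requires $\lambda=(i+g,i)$ with $i\ge1$ and $g\in\{1,2\}$. Up to duality, $\eps_1=\dots=\eps_i=-$ and $Z_i=Z^+_{(g,0)}$. If $g=1$, then $\delta=0$ on $Z_i$, contrary to \eqref{onto}. If $g=2$, then $M_i$ is
$$
T=\bbk[X,Y]/(X,Y)^3=(S^1,\ S^0\oplus S^2).
$$
For this module $\gamma$ is injective and $\delta$ is surjective. By the case $k=0$ of Lemma~\ref{step}, the label with $i=1$ occurs. If $i>1$, then $M_{i-1}=(\rho T^*)^*=(S^0\oplus S^2,\ S^2\oplus S^2)$. Here $\delta$ has image $S^2$, again contrary to \eqref{onto}.

So the only non-constant labels are $((3,1),(-,+,+))$ and its dual. Therefore
$$
c(n,n+2)=2\left\lfloor\frac{(n+2)^2}4\right\rfloor+
\begin{cases}-1,&n\le3,\\ \phantom{-}1,&n\ge4.\end{cases}
$$
\end{ex}

\section{Non-reduced components}

\begin{ex}\label{nonred}
Let $\lambda=(g,0,\dots,0)$ with $g\ge1$. Then $\theta$ is a list of $d-1$ forms in $S^{g-2}$. Their span is determined by $\Ima\beta\subset A\oplus A$, and automorphisms of the pencil act on $A=S^{g-1}$ by scalars. Hence the span is an invariant of $M(\lambda,\theta)$. It is a complete invariant, since $\GL_{d-1}$ acts on the list.

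So $Z_\lambda^\pm$ has a dense orbit unless $2\le d<g$. In that range its generic orbits are parametrised by a Grassmannian of dimension $(d-1)(g-d)$, and the component is not reduced. The smallest case is $(\gt{gl}_8,\gt{gl}_3\oplus\gt{gl}_5)$. There $Z^+_{(3,0)}$ has dimension $30$, while the tangent space of the scheme at a generic point of it has dimension $31$.
\end{ex}

\begin{thm}\label{red}
The commuting scheme of $(\gt{gl}_{n+m},\gt{gl}_n\oplus\gt{gl}_m)$ has a non-reduced component if and only if $d\ge2$ and $n\ge\min(d+1,5)$. For fixed $d\ge2$, all but $O(n^{d-1})$ of its components are non-reduced.
\end{thm}
\begin{proof}
By Lemmas \ref{basic} and \ref{ind}, we must decide whether a nilpotent component $Z$ with label $(\lambda,\eps)$ has a dense orbit.

(1) Suppose that $d\ge2$ and $\lambda_1-\lambda_2\ge3$, and that either $d=2$ or $\lambda_2>\lambda_3$. Take $i=\lambda_2$. Then $d_i=2$, and $Z_i=Z^\pm_{(\lambda_1-\lambda_2,\,0)}$ by Theorem~\ref{main}. By Example~\ref{nonred} this component has no dense orbit. By Lemma~\ref{step}, neither has $Z$. For fixed $d\ge2$, this covers all but $O(n^{d-1})$ labels.

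(2) Let $d\ge2$. If $n\ge5$, then part (1) applies to $\lambda=(4,1,0,\dots)$. If $n\ge d+1$, then Example~\ref{nonred} applies with $g=d+1$.

(3) It remains to find a dense orbit when $d\le1$ or $|\lambda|\le\min(d,4)$. The case $\lambda=0$ is trivial, and Example~\ref{nonred} covers partitions with one non-zero part. Otherwise $\lambda_1\le2$ or $\lambda=(3,1,0,\dots)$.

Let $\lambda_1\le2$. The signs are constant, since $\eps=(-,+)$ would give $\delta=0$ on $Z_1$, contrary to \eqref{onto}. Now $\theta$ is a $k_2\times k_0$ matrix of constants, and $\GL_{k_2}\times\GL_{k_0}$ has a dense orbit on such matrices.

Let $\lambda=(3,1,0,\dots)$. By duality assume that $\eps_1=+$. The module $M_1$ is $T$ or $T^*$ from Example~\ref{two}, so its map $\delta$ is surjective. In the notation of Lemma~\ref{step}, this means $\Ima\psi=U$. Hence $\beta(\Ima\alpha)=\Ima\beta$ in $M_0$, that is, $B=\Ima\alpha+\Ker\beta$. Therefore the generic module of $Z$ is $\rho M_1\oplus P_0^{\,k_0}$, and its orbit is dense.
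\end{proof}

\section{Many components in series (C) and (D)}

In these two series a different argument prevents a nilpotent pair from deforming to a non-nilpotent one. It rests on a variant of the Taussky--Zassenhaus theorem \cite{tz}, which says that a matrix intertwining a cyclic matrix with its transpose is symmetric.

\begin{lm}\label{lagr}
Let $W$ be a space with a non-degenerate symmetric form. Consider triples $(L_1,L_2,\tau)$, where $L_1,L_2\subset W$ are Lagrangian and $\tau$ is a self-adjoint operator preserving both. If $\tau$ has a cyclic vector on $L_1\cap L_2$, then $\dim L_1\cap L_2$ is constant in a neighbourhood of this triple.
\end{lm}
\begin{proof}
We may add a hyperbolic plane to $W$, adding one of its isotropic lines to $L_1$ and the other to $L_2$, and extending $\tau$ by zero. So we may assume that $L_1$ and $L_2$ belong to the same family of Lagrangians. They then have a common Lagrangian complement, which also serves for nearby triples.

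Identify this complement with $L_1^*$. Then $L_2$ is the graph of a skew map $\omega:L_1\to L_1^*$, and
$$
\tau=\begin{pmatrix}p&q\\0&p^t\end{pmatrix},\qquad q=q^t,\qquad\omega(p+q\omega)=p^t\omega.
$$
The operator $\eta=p+\frac12q\omega$ satisfies $\omega\eta=\eta^t\omega$, and it agrees with $\tau$ on $\Ker\omega=L_1\cap L_2$. Trivialising $L_1$ locally, we regard $(\omega,\eta)$ as a varying skew form and self-adjoint operator on a fixed space.

Fix a complement $H$ to $\Ker\omega$ at the given triple. At nearby triples $\omega$ is non-degenerate on $H$. Let $K$ be the orthogonal complement of $H$, and let $\eta_K$ be $\eta|_K$ followed by projection to $K$ along $H$. This operator is self-adjoint for $\omega|_K$. It has a cyclic vector $v$, because that condition is open. Self-adjointness and skew-symmetry give
$$
\omega(\eta_K^iv,\eta_K^jv)=\omega(\eta_K^jv,\eta_K^iv)=-\omega(\eta_K^iv,\eta_K^jv).
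$$
So $\omega|_K=0$ and $\Ker\omega=K$, which has constant dimension.
\end{proof}

Regard a point of $\fC(\g_1)$ as a module $(V_a,V_b)$. For $[u:v]\in\mathbb P^1$ put
$$
E_{[u:v]}=V_a\cap\Ker(ux+vy).
$$
In case (C) the space $V_a\oplus V_a=V_a\otimes\bbk^2$ carries a symmetric form, the product of two symplectic forms. For this form $\beta$ is adjoint to $\alpha$. Hence $(\Ker\alpha)^\perp=\Ima\beta\subset\Ker\alpha$, and $\rk\alpha\le\dim V_a$. Equality holds exactly when $\Ker\alpha$ is Lagrangian.

Call a commuting pair {\it good} if
\begin{itemize}
\item the spaces $E_{[u:v]}$ have constant dimension, and so form a vector bundle $\mathcal E$ on $\mathbb P^1$;
\item $x^2$ has a cyclic vector on $E_{[0:1]}=V_a\cap\Ker y$;
\item in case (C), $\rk\alpha=\dim V_a$.
\end{itemize}

\begin{lm}\label{good}
Good pairs are nilpotent and form an open subset of $\fC(\g_1)$. A good pair with $\mathcal E\cong\bigoplus_i\mathcal O(-e_i)$, where $e_1>e_2>\cdots$, lies on a nilpotent component whose generic pair has the same bundle $\mathcal E$. This component is not reduced if $e_i-e_{i+1}\ge3$ for some $i$.
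\end{lm}
\begin{proof}
(1) Apply Lemma~\ref{lagr} with $\tau$ induced by $x^2$. In case (D) take $W=V$, $L_1=V_a$ and $L_2=(1+y)V_a$. In case (C) take $W=V_a\oplus V_a$, $L_1=\Ker\alpha$ and $L_2=0\oplus V_a$; the condition that $L_1$ is Lagrangian is open. In both cases $L_1\cap L_2\cong E_{[0:1]}$. So $\dim E_{[0:1]}$ has a constant value $h$ on a neighbourhood of a good pair.

If $(x,y)$ lies in this neighbourhood, then so does $(x,y+cx)$ for almost all $c$. Hence $\dim E_{[u:v]}\ge h$ on all of $\mathbb P^1$. The opposite inequality on all of $\mathbb P^1$ is an open condition, and so is the existence of a cyclic vector. Thus good pairs form an open set.

If a pair is not nilpotent, it has a non-zero summand on which $x$ or $y$ is invertible. Some member of the pencil is singular on the $V_a$-part of this summand, and $\dim E_{[u:v]}$ jumps there. So good pairs are nilpotent.

(2) Fix a good pair $z$. Let $O$ be the $G_0$-orbit of its map $\alpha$ in case (D), and of its subspace $\Ker\alpha$ in case (C). Let $\Sigma\subset\g_1\times\g_1$ be the set of all pairs, commuting or not, for which the corresponding object lies in $O$. It is open in a vector bundle of rank $\dim\g_1$ over $O$, and the isomorphism class of $\mathcal E$ is constant on it.

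On $\Sigma$, the commutator $[x,y]$ is orthogonal to the stabiliser in $\g_0$ of the corresponding point of $O$. In case (D) this follows from invariance of the trace form. In case (C) we have $\alpha\beta=0$ on $\Sigma$. Moreover, if $\xi\in\gt{sp}(V_a)$ stabilises $\Ker\alpha$, then $(\xi\oplus\xi)\beta\alpha$ has square zero and hence trace zero.

So $\Sigma\cap\fC(\g_1)$ is locally defined in $\Sigma$ by $\dim O$ equations. A component of this set through $z$ has dimension at least $\dim\g_1$. By part (1) and Lemma~\ref{basic}, its closure $Z$ is a nilpotent component of $\fC(\g_1)$.

(3) Suppose that $Z$ has a dense orbit. This orbit is $\GL_2$-stable and consists of good pairs. Take a pair in it. A quadratic form in $x,y$ acts on $E_{[u:v]}$ through its class modulo $ux+vy$. This defines a morphism $\mathcal E(2)\to\mathcal E$, whose matrix is strictly triangular by degrees. By $\GL_2$-invariance it has a cyclic vector on every fibre. So the entries next to the diagonal vanish nowhere. They are forms of degrees $e_i-e_{i+1}-2$, and hence all these degrees are zero. The last claim now follows from Lemma~\ref{basic}.
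\end{proof}

\begin{thm}\label{cd}
Let $c$ be the number of irreducible components of $\fC(\g_1)$.
\begin{itemize}
\item[\sf (i)] For $(\gt{so}_{2n},\gt{gl}_n)$ with $n\ge2$ we have $c\ge2^{\lfloor\sqrt{n/2}\rfloor-1}$. There is a non-reduced component for all even $n\ge8$ and all odd $n\ge17$.
\item[\sf (ii)] For $(\gt{sp}_{2n+2m},\gt{sp}_{2n}\oplus\gt{sp}_{2m})$ we have $c\ge2^{\min(m-n,\lfloor\sqrt n\rfloor)}$. There is a non-reduced component whenever $n\ge5$ and $m-n\ge3$.
\end{itemize}
In both series $c\le\exp(C\sqrt n)$ for an absolute constant $C$.
\end{thm}
\begin{proof}
Let $\lambda_1>\dots>\lambda_h\ge0$ satisfy $\lambda_i-\lambda_{i+1}\ge2$. Put $\theta_{i,i+1}=X^{\lambda_i-\lambda_{i+1}-2}$ for $i<h$, and let the other entries be zero. We build good pairs on $V=M\oplus M^*$, where $M=(A,B)$ has the form $M(\lambda,\theta)$. We use the standard embedding of $\gt{gl}(A\oplus B)$ into $\gt{so}(V)$ or $\gt{sp}(V)$.

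(i) Take $M=M(\lambda,\theta)$ with exactly $h$ entries, and set $V_a=A\oplus B^*$, $V_b=B\oplus A^*$. Then
$$
\dim V_a=\sum_i(2\lambda_i+1),\qquad E_{[u:v]}=\bigl(B/(uX+vY)A\bigr)^*.
$$
So $\mathcal E\cong\bigoplus\mathcal O(-\lambda_i)$. On $B/YA$ the operator $x^2=X^2\theta$ is a single Jordan block, so the pair is good. By Lemmas \ref{good} and \ref{ind}, we get distinct components for all $\lambda$ with $\sum(2\lambda_i+1)\le n$ and $h\equiv n\pmod 2$.

Put $N=\lfloor\sqrt{n/2}\rfloor$. For a subset $\{\mu_1>\dots>\mu_h\}$ of $\{0,\dots,N-1\}$ set $\lambda_i=\mu_i+h-i$. Then $\sum(2\lambda_i+1)\le2N^2\le n$, and half of the subsets have the required parity. This gives the lower bound. The non-reduced components come from $\lambda=(3,0)$ and $\lambda=(5,2,0)$, for which the sums are $8$ and $17$.

(ii) Put $d=m-n$, and assume that $\lambda_h\ge1$ and $\lambda_1-h+1\le d$. The map
$$
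\theta:\bigoplus_{i\le h}S^{\lambda_i}\to\bigoplus_{i\le h}S^{\lambda_i-2}
$$
has cokernel of dimension $\lambda_1-2h+1\le d-h$. Append $d-h$ zeros to $\lambda$, and choose the new columns of $\theta$ so that it becomes surjective. Then $\Ima\beta=\Ker\alpha$ in $M=M(\lambda,\theta)$.

Set $V_a=A\oplus A^*$ and $V_b=B\oplus B^*$. The rank of $\alpha$ on $V$ is the sum of the ranks of $\alpha$ and $\beta$ on $M$. So it equals $2\dim A=\dim V_a$. Further,
$$
E_{[u:v]}=\bigl(A/(uX+vY)\theta B\bigr)^*,\qquad\mathcal E\cong\bigoplus_{i\le h}\mathcal O(1-\lambda_i),
$$
and $x^2$ is again a single Jordan block on $E_{[0:1]}$. Thus the pair is good, and we get distinct components for all such $\lambda$ with $|\lambda|\le n$. The empty $\lambda$ accounts for $\fC_0$.

Put $N=\min(d,\lfloor\sqrt n\rfloor)$. For a subset $\{\mu_1>\dots>\mu_h\}$ of $\{1,\dots,N\}$ set $\lambda_i=\mu_i+h-i$. Then $\lambda_1-h+1=\mu_1\le d$ and $|\lambda|\le N^2\le n$. This gives $2^N$ components. The non-reduced component comes from $\lambda=(4,1)$.

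For the upper bound, note that a nilpotent component is the closure of the conormal bundle of a nilpotent orbit. Such an orbit is determined by its $ab$-diagram \cite{oh}. A row of this diagram is determined by its number of letters $a$ and by its two end letters. The diagrams arising in Lemma~\ref{ind} have at most $2n$ letters $a$, and the number of rows without $a$ is determined by the other rows. So $c$ is at most the number of four-coloured partitions of size at most $2n$, which is $\exp(O(\sqrt n))$.
\end{proof}

\end{document}
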